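\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ox}{\otimes}
\newcommand{\head}[1]{\vskip 0.15in\noindent{\bf #1}\par\nobreak}
\begin{document}
\title{{\bf The Sufficiency Problem of Quantum R\'enyi Divergences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\it Abstract. Two families of quantum states are equivalent if
channels carry each one to the other. We construct additive quantum
R\'enyi divergences and prove, in Theorem 4.2, that they decide
equivalence for pairs of invertible density matrices. Their
multivariate forms do so for all families of mutually dominated
normal states on von Neumann algebras. For these states this solves a
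problem of Galke, van Luijk and Wilming. We also show that no additive
family works for arbitrary supports, and that their conjecture on the
sandwiched divergences is false.}

\head{1. Introduction}

An {\it experiment} $\E=(M,(\varphi_k)_{k\in I})$ is a family of
normal states on a von Neumann algebra $M$. If
$\F=(N,(\psi_k)_{k\in I})$ is another one, we write $\E\to\F$ when
there is a {\it channel}, that is, a normal unital completely positive
map $\Phi:N\to M$, with $\varphi_k\circ\Phi=\psi_k$ for all $k$. The
experiments are {\it equivalent}, $\E\leftrightarrow\F$, if $\E\to\F$
and $\F\to\E$. The product $\E\ox\F$ consists of the states
$\varphi_k\ox\psi_k$.

We call $\E$ {\it bounded} if for all $k,l$ there is a constant
$C_{kl}$ with $\varphi_k\leq C_{kl}\varphi_l$. For density matrices
this only says that the supports coincide. A {\it pair}
$(\rho,\sigma)$ of density matrices is the experiment with
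$\varphi_1=\tr\rho(\cdot)$ and $\varphi_0=\tr\sigma(\cdot)$. When
$\sigma$ is a Gibbs state, the comparison of pairs underlies the second
laws of quantum thermodynamics ([1]).

Let $D$ be a $[0,\infty]$-valued function on pairs of all sizes, and
consider the conditions:

(D1). If $(\rho,\sigma)\to(\rho',\sigma')$, then
$D(\rho\|\sigma)\geq D(\rho'\|\sigma')$.

(D2). $D(\rho\ox\rho'\|\sigma\ox\sigma')=D(\rho\|\sigma)+D(\rho'\|\sigma')$.

(D3). If $\rho\sigma=\sigma\rho$, then
$D(\rho\|\sigma)=\frac{1}{\alpha-1}\log\tr\rho^\alpha\sigma^{1-\alpha}$.

We call $D$ an {\it additive divergence} if (D1) and (D2) hold, and a
{\it quantum R\'enyi divergence of order $\alpha$} if (D3) holds too.
A family of divergences is {\it sufficient} if two pairs on which all
its members agree must be equivalent.

Classical experiments are determined by their Hellinger transforms
([2]). Galke, van Luijk and Wilming proved that for pairs of
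probability measures the R\'enyi divergences with orders in an open
interval, when finite, are already sufficient. They raised the quantum
question:

{\bf Problem 1.1 ([3]).} Is there a sufficient family of quantum
R\'enyi divergences?

They found that the Petz, sandwiched, $\alpha$-$z$, maximal, measured
and sharp divergences fail even when taken together. None of them
distinguishes $(\rho,\sigma)$ from its time reversal
$(\rho^T,\sigma^T)$. They therefore weakened the notion of equivalence
and proposed:

{\bf Conjecture 1.2 ([3]).} Pairs with the same sandwiched R\'enyi
divergences are interconvertible by positive trace-preserving maps.

Interconversion by positive maps has since been studied in [4, 5], and
[5] records the lack of an example of a divergence that is monotone
under channels but not under positive maps. Additive divergences have
an abstract barycentric description ([6]), and the $\alpha$-$z$ family
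governs the large-sample conversion of flat states ([7]). Two kinds of
complete invariants are known, but neither answers Problem 1.1: the
monotones of [8] are not additive, and the canonical state of
Gu\c{t}\u{a} and Jen\v{c}ov\'a ([9]) is multiplicative but is not a
monotone.

We answer Problem 1.1 affirmatively for all bounded experiments
(Theorem 4.2), and negatively when the supports are unrestricted
(Theorem 5.4). We also disprove Conjecture 1.2 (Theorem 5.2).

Our construction is related to the idea of Liu and Wu ([10]) of twisting the
sequential product $A^{1/2}BA^{1/2}$ by an imaginary power,
$$A\circ_tB=A^{1/2+it}BA^{1/2-it},\qquad t\in\mathbb{R}.$$
The twist is invisible on commuting operators and changes phases
otherwise. Each of these products has its own likelihood ratio $d(t)$,
the solution of $\sigma\circ_td(t)=\rho$. We build divergences in which
several such ratios interact, with freely chosen twists.

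The extremal problem that we use is Szeg\H{o}'s, in the vector form of
prediction theory ([11]). It is a case of the interpolation of families
of norms ([12]). Interpolating between the forms $\varphi(x^*x)$ and
$\psi(xx^*)$ to prove monotonicity goes back to Uhlmann ([13]). The
reconstruction of an experiment from modular data, Lemma 4.1, is
essentially known ([9, 14]). The main new step is Theorem 3.4, which
recovers these data from monotone quantities.

\head{2. Divergences on Quantum Experiments}

This section defines the divergences and verifies (D1)--(D3). Let $m$
be the normalized measure on the unit circle $\T$. Inner products are
linear in the second variable. If $c$ is integrable on $\T$ and bounded
below by a positive constant, the outer function $g$ with $|g|=c$ has
$1/g\in H^\infty$ and
$$g(0)=\exp\int\log c\,dm\leq\int c\,dm.$$

A {\it pattern} $\lambda$ is a partition of $\T$ into finitely many
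arcs, each carrying a label $(k,+)$ or $(k,-)$ with $k\in I$. We write
$\lambda(\zeta)$ for the label at $\zeta$, and $\theta_k$ for the total
measure of the arcs with index $k$. Put $q_{(k,+)}(x)=\varphi_k(x^*x)$,
$q_{(k,-)}(x)=\varphi_k(xx^*)$ and
$$Q_\lambda(\E)=\inf\int_\T q_{\lambda(\zeta)}(x(\zeta))\,dm(\zeta),\eqno(1)$$
where $x$ runs over the polynomials with coefficients in $M$ and
$x(0)=1$. By approximation we may also admit all finite sums
$x=\sum f_ja_j$ with $f_j\in H^2$, $a_j\in M$ and $x(0)=1$.

{\bf Lemma 2.1.} (i) $Q_\lambda(\E)\leq1$. If $\omega$ is a state and
$\varphi_k\geq c\,\omega$ whenever $\theta_k>0$, then
$Q_\lambda(\E)\geq c$. In particular $Q_\lambda>0$ on bounded
experiments.

(ii) Multiplying the integrand in (1) by a function $c(\zeta)$ with
bounded logarithm multiplies the infimum by $\exp\int\log c\,dm$.

Proof. (i) For the upper bound take $x=1$. For the lower bound, the
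integrand is at least $c|\omega(x(\zeta))|^2$, and
$\int|\omega(x)|^2dm\geq|\omega(x(0))|^2=1$.

(ii) Let $g$ be outer with $|g|^2=c$, and substitute $gx/g(0)$ for $x$.
\hfill$\Box$

{\bf Lemma 2.2.} If $\E\to\F$, then $Q_\lambda(\E)\leq Q_\lambda(\F)$.

Proof. If $y$ is admissible for $\F$, then $\Phi(y)$ is admissible for
$\E$. Now use $\Phi(y)^*\Phi(y)\leq\Phi(y^*y)$ and
$\Phi(y)\Phi(y)^*\leq\Phi(yy^*)$. \hfill$\Box$

{\bf Lemma 2.3.} $Q_\lambda(\E\ox\F)=Q_\lambda(\E)Q_\lambda(\F)$.

Proof. Write $Q=Q_\lambda(\E)$ and $Q'=Q_\lambda(\F)$, and let
$\epsilon>0$. Let $x,y$ be admissible polynomials for $\E,\F$, with
integrands $u,u'$, and let $g$ be outer with
$|g|^2=(u+\epsilon)(u'+\epsilon)$. The function $g(0)g^{-1}x\ox y$ is
admissible for $\E\ox\F$. Its integral is at most
$g(0)^2\leq\int(u+\epsilon)dm\int(u'+\epsilon)dm$. Hence
$Q_\lambda(\E\ox\F)\leq QQ'$.

For the converse, let $H_\ell$ be the Hilbert space obtained from $M$
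and the form $q_\ell$. In $\bigoplus_\ell L^2(\lambda^{-1}(\ell);H_\ell)$,
let $\eta$ be the component of the constant function $1$ orthogonal to
the polynomials that vanish at $0$. Then $\|\eta\|^2=\la\eta,1\ra=Q$.
For $a\in M$ put $f_a(\zeta)=\la\eta(\zeta),a\ra$. Since
$\int\zeta^rf_a\,dm=0$ for $r\geq1$, we have $f_a\in H^2$, and
$f_1(0)=Q$. Define $\eta'$ and $f'_b$ for $\F$ in the same way.

Now let $g$ be outer with
$|g(\zeta)|=(\|\eta(\zeta)\|+\epsilon)(\|\eta'(\zeta)\|+\epsilon)$, and
put $\chi=\eta\ox\eta'/\bar g$. Then $\|\chi(\zeta)\|\leq1$ and
$\la\chi,a\ox b\ra=f_af'_b/g\in H^1$. By the Kaplansky density theorem
it is enough to consider admissible polynomials $x$ with coefficients
in the algebraic tensor product of $M$ and $N$. For these,
$$\Big(\int q_\lambda(x)\,dm\Big)^{1/2}\geq\Big|\int\la\chi,x\ra dm\Big|
=\frac{QQ'}{g(0)}\geq\frac{QQ'}{(\sqrt Q+\epsilon)(\sqrt{Q'}+\epsilon)}.$$
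Let $\epsilon\to0$. \hfill$\Box$

{\bf Theorem 2.4.} Let $I=\{0,1\}$ and $\alpha=\theta_1\in(0,1)$. Then
$$D_\lambda(\rho\|\sigma)=\frac{1}{\alpha-1}\log Q_\lambda(\rho,\sigma)$$
is a quantum R\'enyi divergence of order $\alpha$.

Proof. Only (D3) remains. A commuting pair is equivalent to a pair of
probability vectors $p,p'$ on the algebra $\mathbb{C}^n$. There the
infimum (1) splits over the coordinates. By Lemma 2.1 (ii), coordinate
$j$ contributes $p_j^\alpha(p'_j)^{1-\alpha}$. Zero entries are covered
by a decreasing limit, which commutes with the infimum. \hfill$\Box$

For a finite union of arcs $A\subset\T$, define on the unit disc
$$z_A(\zeta)=\frac12\int_A\frac{\omega+\zeta}{\omega-\zeta}\,dm(\omega).$$
This function is holomorphic and $0\leq{\rm Re}\,z_A\leq\frac12$. Its
boundary values have real part $\frac12$ inside $A$. Off the closure of
$A$ they are
$$z_A=-i\tau_A,\qquad
\tau_A(e^{iu})=\frac{1}{4\pi}\int_{e^{is}\in A}\cot\frac{s-u}{2}\,ds.\eqno(2)$$

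For example, let the states have invertible density matrices $\rho_k$.
Let $\lambda$ have the label $(l,-)$ on $A$ and $(k,+)$ elsewhere, with
$m(A)=1-\alpha$. The substitution $\xi=\rho_l^{z_A}x\rho_k^{1/2-z_A}$
turns the integrand into $\tr\xi^*\xi$. The minimum is attained at
constant $\xi$, and we obtain Petz's quantity
$$Q_\lambda(\E)=\tr\rho_k^\alpha\rho_l^{1-\alpha}.\eqno(3)$$

\head{3. Twisted Likelihood Ratios of a Bounded Experiment}

Throughout this section the experiments are bounded and their states
are faithful. Fix an index $0\in I$. Let $M$ act on the GNS space $H$
of $\varphi_0$, with cyclic vector $\Omega$, modular operator $\Delta$
and modular conjugation $J$ ([15]). By boundedness there are positive
invertible operators $h_k\in M'$ with
$\varphi_k(x)=\la\Omega,h_kx\Omega\ra$. Put
$$h_k(t)=\Delta^{-it}h_k\Delta^{it},\qquad d_k(t)=Jh_k(t)J\in M.$$
For a pair $(\rho,\sigma)$ we have
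$d_1(t)=\sigma^{-1/2-it}\rho\,\sigma^{-1/2+it}$, so that
$\sigma\circ_td_1(t)=\rho$.

Let $w$ be a strongly measurable function on $\T$ whose values are
positive operators on $H$, uniformly bounded above and below. Define
$$G(w)=\min\Big\{\int\la\xi,w\xi\ra dm:\ \xi\in H^2(H),\ \xi(0)=\Omega\Big\}.$$
As in Lemma 2.1 (ii), a scalar factor $c(\zeta)$ in $w$ multiplies
$G(w)$ by $\exp\int\log c\,dm$.

A pattern is {\it simple} if it has the label $(0,-)$ on a set $A$ and
labels $(k(\zeta),+)$ elsewhere. The next lemma shows that the arcs of
$A$ twist the likelihood ratios on all the other arcs.

{\bf Lemma 3.1.} For a simple pattern, $Q_\lambda(\E)=G(w)$, where
$w=1$ on $A$ and $w(\zeta)=h_{k(\zeta)}(\tau_A(\zeta))$ off $A$.

Proof. Write $z=z_A$. For a polynomial $x$ put
$\xi_x(\zeta)=\Delta^{z(\zeta)}x(\zeta)\Omega$. This function is
holomorphic and bounded, because $M\Omega$ lies in the domain of
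$\Delta^{1/2}$ and
$$\|\Delta^s\eta\|^2\leq\|\eta\|^2+\|\Delta^{1/2}\eta\|^2
\qquad(0\leq{\rm Re}\,s\leq\tfrac12).\eqno(4)$$
On $A$ we have $\|\xi_x\|^2=\|\Delta^{1/2}x\Omega\|^2=\varphi_0(xx^*)$.
Off $A$ we have $x\Omega=\Delta^{i\tau_A}\xi_x$, so
$\varphi_k(x^*x)=\la\xi_x,h_k(\tau_A)\xi_x\ra$. Thus the integrand in
(1) is $\la\xi_x,w\xi_x\ra$.

Since $\xi_{1+\zeta y}=\Omega+\zeta\xi_y$, it remains to show that the
functions $\xi_y$ are dense in $H^2(H)$. Let $H_r$ be the spectral
subspace of $\Delta$ for $[1/r,r]$. As $M\Omega$ is a core for
$\Delta^{1/2}$, (4) shows that the closure of these functions contains
$\Delta^zp$ for each polynomial $p$ with coefficients in $H_r$. On
$H_r$ both $\Delta^z$ and $\Delta^{-z}$ are bounded holomorphic
functions, so the closure contains $H^2(H_r)$. The union of these
spaces is dense in $H^2(H)$. \hfill$\Box$

For distinct points $\zeta_1,\dots,\zeta_n$ and a permutation
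$\pi\in S_n$, put
$$R_\pi(\zeta_1,\dots,\zeta_n)=\prod_{r=1}^{n-1}
\frac{\zeta_{\pi(r)}}{\zeta_{\pi(r)}-\zeta_{\pi(r+1)}}.$$

{\bf Lemma 3.2.} Let $\zeta_1,\dots,\zeta_n\in\T$ be distinct. Let
$w_j$ be a strongly continuous operator function near $\zeta_j$ with
$0<c\leq w_j\leq1$, and put $b_j=\log w_j(\zeta_j)$. Let $E_j$ be the
arc of measure $\delta$ centred at $\zeta_j$. For
$S\subset\{1,\dots,n\}$, let $w_S$ equal $w_j$ on $E_j$ for $j\in S$,
and $1$ elsewhere. Then
$$\lim_{\delta\to0}\delta^{-n}\sum_S(-1)^{n-|S|}G(w_S)
=\sum_{\pi\in S_n}R_\pi(\zeta_1,\dots,\zeta_n)
\la\Omega,b_{\pi(1)}\cdots b_{\pi(n)}\Omega\ra.$$

Proof. Let $P$ be the projection of $L^2(\T;H)$ onto $\zeta H^2(H)$.
Regard $\Omega$ as a constant function, and put $v=1-w_S$, so that
$0\leq v\leq1-c$. Minimizing over $\xi\in\Omega+\ran P$ gives
$$1-G(w_S)=\la\Omega,v\Omega\ra+\la Pv\Omega,(1-PvP)^{-1}Pv\Omega\ra
=\sum_{r\geq0}\la\Omega,v(Pv)^r\Omega\ra.\eqno(5)$$

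We regroup this series as in multiple scattering theory. Since $v$
vanishes off the arcs, we may work in $\bigoplus_{j\in S}L^2(E_j;H)$
and replace $P$ by its compression, which has the blocks
$P_{jl}=1_{E_j}P1_{E_l}$. Let $P'$ and $P''$ be its diagonal and
off-diagonal parts. Put $v_j=1-w_j$, $T_j=v_j(1-P_{jj}v_j)^{-1}$ and
$T=\bigoplus T_j$. Then $\|T\|\leq1/c$ and
$1-(P'+P'')v=(1-P''T)(1-P'v)$. Hence
$$v\big(1-(P'+P'')v\big)^{-1}=T(1-P''T)^{-1}.$$

Let $V_j:H\to L^2(E_j;H)$ be the isometry
$V_j\eta=\delta^{-1/2}1_{E_j}\eta$. Away from the diagonal, $P$ has the
Cauchy kernel $\zeta/(\omega-\zeta)$. So for $j\neq l$, in operator
norm,
$$P_{jl}=\delta\,\frac{\zeta_j}{\zeta_l-\zeta_j}\,V_jV_l^*+O(\delta^2).\eqno(6)$$
For small $\delta$ we may therefore expand
$$1-G(w_S)=\delta\sum\la V_{j_1}\Omega,\,T_{j_1}P_{j_1j_2}T_{j_2}\cdots
P_{j_{r-1}j_r}T_{j_r}V_{j_r}\Omega\ra,\eqno(7)$$
summing over all nonempty words $j_1\cdots j_r$ in $S$ whose
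neighbouring letters differ. The words of length $r$ contribute at most
$(C\delta)^r$, with $C$ independent of $r$ and $\delta$. The alternating
sum over $S$ keeps exactly the words that contain all $n$ letters. Up to
$O(\delta^{n+1})$, only the $n!$ permutations remain. By (6) and (7), it
now suffices to prove that
$$V_j^*T_jV_j\longrightarrow-b_j\quad\hbox{strongly}.\eqno(8)$$

The series $T_j=\sum_rv_j(P_{jj}v_j)^r$ converges uniformly in
$\delta$. Let $u=v_j(\zeta_j)$, regarded as a constant function. Then
$$v_j(P_{jj}v_j)^r-u(P_{jj}u)^r
=\sum_{s=0}^r(v_jP_{jj})^{r-s}(v_j-u)(P_{jj}u)^s.$$
For $\eta\in H$, the function $(P_{jj}u)^sV_j\eta$ is the vector
$u^s\eta$ times a scalar function on $E_j$ of $L^2$ norm at most $1$.
Its image under $v_j-u$ has norm at most
$\sup_{\zeta\in E_j}\|(v_j(\zeta)-u)u^s\eta\|$, which tends to $0$. So
in (8) we may replace $v_j$ by $u$.

After this replacement $V_j^*T_jV_j=g_\delta(u)$, where $g_\delta$ is a
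scalar power series that does not depend on $u$. To find it, apply (5)
with $H=\mathbb{C}$ and the weight $1-s$ on one arc. This gives
$1-\delta g_\delta(s)=(1-s)^\delta$. Hence
$g_\delta(s)\to-\log(1-s)$ uniformly on $[0,1-c]$, and (8) follows.
\hfill$\Box$

Up to a common factor, the functions $R_\pi$ are the Parke--Taylor
factors known from scattering amplitudes ([16]). We include a proof of
their independence.

{\bf Lemma 3.3.} The $n!$ functions $R_\pi$ are linearly independent on
the set of $n$-tuples of distinct points of $\T$.

Proof. A polynomial that vanishes on $\T^n$ is zero, so a linear
relation is an identity of rational functions. Put $\zeta_j=0$ in it.
Then $R_\pi$ vanishes unless $\pi(n)=j$. If $\pi(n)=j$, it becomes the
corresponding function of the other $n-1$ variables. The claim follows
by induction on $n$. \hfill$\Box$

We can now recover the joint moments of the twisted likelihood ratios.
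Primes denote the objects that belong to $\F$.

{\bf Theorem 3.4.} Suppose that $Q_\lambda(\E)=Q_\lambda(\F)$ for all
simple patterns. Then for all $n$, $k_j\in I$ and $t_j\in\mathbb{R}$,
$$\varphi_0\big(\log d_{k_1}(t_1)\cdots\log d_{k_n}(t_n)\big)
=\psi_0\big(\log d'_{k_1}(t_1)\cdots\log d'_{k_n}(t_n)\big).\eqno(9)$$

Proof. Fix $k_1,\dots,k_n$. For $t\in\mathbb{R}^n$, let $\mu_\pi(t)$ be
$$\la\Omega,\log h_{k_{\pi(1)}}(t_{\pi(1)})\cdots
\log h_{k_{\pi(n)}}(t_{\pi(n)})\Omega\ra$$
minus the same expression for $\F$. It is continuous in $t$.

Fix distinct points $\zeta_j\in\T$, and a finite union of arcs $A$ whose
closure misses them. Let $\lambda_S$ have the label $(0,-)$ on $A$, the
label $(k_j,+)$ on $E_j$ for $j\in S$, and the label $(0,+)$ elsewhere.
For a large constant $C$, put $w_j=C^{-1}h_{k_j}(\tau_A)$. Since
$h_0=1$, Lemma 3.1 gives $G(w_S)=C^{-|S|\delta}Q_{\lambda_S}(\E)$, and
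likewise for $\F$.

So the limits in Lemma 3.2 agree for the two experiments. They are
polynomials in $\log C$ that agree for all large $C$. Comparing their
constant terms, we get
$$\sum_\pi R_\pi(\zeta_1,\dots,\zeta_n)\,\mu_\pi(t)=0\eqno(10)$$
for $t=(\tau_A(\zeta_1),\dots,\tau_A(\zeta_n))$.

Next we vary the twists while keeping the points fixed. Given any
$t\in\mathbb{R}^n$, let $A_\epsilon$ be the union of the arcs
$$\{\zeta_je^{\pm is}:\ \epsilon<s<\epsilon e^{2\pi|t_j|}\},\qquad
j=1,\dots,n,$$
where the sign is that of $t_j$. By (2), as $\epsilon\to0$ the $j$th arc
contributes $t_j+o(1)$ to $\tau_{A_\epsilon}(\zeta_j)$, and the other
arcs contribute $o(1)$. By continuity, (10) holds for every $t$ and all
distinct $\zeta_j$. Lemma 3.3 now gives $\mu_\pi(t)=0$ for every $\pi$.

Finally, $J\Omega=\Omega$, so the two sides of (9) are the complex
conjugates of the two terms of $\mu_{\rm id}(t)$. \hfill$\Box$

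\head{4. A Sufficient Family of R\'enyi Divergences}

It remains to pass from moments to channels. We use Takesaki's theorem
([15]): a von Neumann subalgebra that is invariant under the modular
group of a faithful normal state is the range of a normal conditional
expectation preserving that state.

{\bf Lemma 4.1.} Let $\E,\F$ be bounded experiments with faithful
states. If all the equalities (9) hold, then $\E\leftrightarrow\F$.

Proof. Let $M_0\subset M$ and $N_0\subset N$ be the von Neumann algebras
generated by the $d_k(t)$ and by the $d'_k(t)$. They are invariant under
the modular groups, since $d_k(t)=\Delta^{-it}d_k(0)\Delta^{it}$.

For noncommutative polynomials $p$, the rule
$p(\log d')\Omega'\mapsto p(\log d)\Omega$ is isometric by (9). It
extends to a unitary from $\overline{N_0\Omega'}$ onto
$\overline{M_0\Omega}$ that intertwines the generators. The algebras act
faithfully on these spaces, as $\Omega'$ and $\Omega$ are separating.
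We obtain a normal isomorphism $\beta:N_0\to M_0$ with
$\beta(d'_k(t))=d_k(t)$ and $\varphi_0\circ\beta=\psi_0$ on $N_0$.

Let $E:N\to N_0$ be the $\psi_0$-preserving conditional expectation, and
put $\Phi=\beta\circ E$. Then for $y\in N$,
$$\varphi_0(d_k(t)\Phi(y))=\psi_0(d'_k(t)E(y))=\psi_0(d'_k(t)y).\eqno(11)$$
For $x\in M$, the function $s\mapsto\la d_k(0)\Omega,\Delta^sx\Omega\ra$
is continuous on the strip $0\leq{\rm Re}\,s\leq\frac12$ and holomorphic
inside. At $s=it$ it equals $\varphi_0(d_k(t)x)$. At $s=\frac12$ it
equals $\varphi_k(x)$, because
$\Delta^{1/2}d_k(0)\Omega=Jd_k(0)\Omega=h_k\Omega$. The same holds in
$\F$. So (11) continues analytically to
$\varphi_k(\Phi(y))=\psi_k(y)$. Thus $\E\to\F$, and by symmetry
$\F\to\E$. \hfill$\Box$

We come to the main theorem.

{\bf Theorem 4.2.} Two bounded experiments $\E,\F$ with the same index
set $I$ are equivalent if and only if $Q_\lambda(\E)=Q_\lambda(\F)$ for
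every pattern $\lambda$.

If $I=\{0,1\}$ and $U\subset(0,1)$ is a nonempty open interval, then the
patterns with $\theta_1\in U$ are enough. In particular, the quantum
R\'enyi divergences $D_\lambda$ with orders in $U$ are sufficient for
pairs of density matrices with equal supports.

Proof. Necessity is Lemma 2.2. For sufficiency, let $e$ be the common
support of the $\varphi_k$. The channels $x\mapsto exe$ and
$y\mapsto y+\varphi_0(y)(1-e)$ show that $\E$ is equivalent to its
restriction to $eMe$, and similarly for $\F$. So we may assume that all
states are faithful. Theorem 3.4 and Lemma 4.1 give the first assertion,
using simple patterns only.

Now let $I=\{0,1\}$, and assume equality whenever $\theta_1\in U$. Let
$\lambda$ be any simple pattern, with the weight $w$ of Lemma 3.1. If
$\theta_1$ is $0$ or $1$, then $Q_\lambda=1$ on both experiments by
Lemma 2.1 (i). Otherwise, for $|p|<1$ let
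$\gamma_p(\zeta)=(\zeta+p)/(1+\bar p\zeta)$ and
$\lambda_p=\lambda\circ\gamma_p$. The number $\theta_1$ of $\lambda_p$
is the harmonic measure at $p$ of the arcs of $\lambda$ with index $1$.
It is continuous in $p$ and takes every value in $(0,1)$. Hence
$Q_{\lambda_p}(\E)=Q_{\lambda_p}(\F)$ on a nonempty open set of $p$.

The functions $z_{\gamma_p^{-1}(A)}$ and $z_A\circ\gamma_p$ differ by an
imaginary constant, and $\Delta^{it}\Omega=\Omega$. So Lemma 3.1 gives
$Q_{\lambda_p}(\E)=G(w\circ\gamma_p)$. Changing variables,
$$Q_{\lambda_p}(\E)=\min_{\xi(p)=\Omega}\int\la\xi,w\xi\ra
\frac{1-|p|^2}{|1-\bar p\zeta|^2}\,dm
=\frac{1}{1-|p|^2}\min_{\eta(p)=\Omega}\int\la\eta,w\eta\ra dm,$$
where $\eta=(1-|p|^2)\xi/(1-\bar p\zeta)$. Let $W$ be the compression of
$w$ to $H^2(H)$, which is positive and invertible, and let
$e_p:H^2(H)\to H$ be evaluation at $p$. The last minimum equals
$\la\Omega,(e_pW^{-1}e_p^*)^{-1}\Omega\ra$. This is real analytic in
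$p$, since $e_p$ is holomorphic in norm and $e_pe_p^*=(1-|p|^2)^{-1}$.
The same is true for $\F$. So the equality extends to the whole disc,
and in particular to $p=0$. \hfill$\Box$

The exact conversion rate $r(\E\to\F)$ is the supremum of the ratios
$b/a$ for which $\E^{\ox a}\to\F^{\ox b}$. Theorem 4.2 tells us when
catalytic and many-copy conversions are reversible.

{\bf Corollary 4.3.} Let $\E,\F$ be bounded experiments.

(i) If $\E\ox{\cal G}\to\F\ox{\cal G}$ and
$\F\ox{\cal G}'\to\E\ox{\cal G}'$ for some bounded ${\cal G},{\cal G}'$,
or if $r(\E\to\F)\geq1$ and $r(\F\to\E)\geq1$, then
$\E\leftrightarrow\F$.

(ii) Suppose that each experiment consists of density matrices that are
not all equal. Then $r(\E\to\F)\,r(\F\to\E)=1$ if and only if
$\E^{\ox a}\leftrightarrow\F^{\ox b}$ for some positive integers $a,b$.

Proof. (i) By Lemmas 2.1--2.3, either hypothesis gives
$Q_\lambda(\E)=Q_\lambda(\F)$ for all $\lambda$.

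(ii) By (3), each experiment has some $Q_\lambda<1$. So both rates are
finite, and $Q_\lambda(\E)\leq Q_\lambda(\F)^{r}$ for $r=r(\E\to\F)$.
Together with the reverse inequality, this shows that the product of the
rates is at most $1$. It equals $1$ if
$\E^{\ox a}\leftrightarrow\F^{\ox b}$.

Conversely, let the product be $1$. Then
$Q_\lambda(\E)=Q_\lambda(\F)^r$ for all $\lambda$. Restrict to the
supports, choose $k,l$ with $\psi_k\neq\psi_l$, and let $f(\alpha)$ and
$g(\alpha)$ be the quantity (3) for $\E$ and $\F$. These are entire
functions of exponential type, and $f'/f=rg'/g$. Since
$g(0)=g(1)=1>g(\frac12)$ and $g>0$ on $\mathbb{R}$, the function $g$ is
not an exponential. By Hadamard's theorem it has a zero. Comparing
residues there shows that $r=b/a$ is rational. Apply Theorem 4.2 to
$\E^{\ox a}$ and $\F^{\ox b}$. \hfill$\Box$

\head{5. Time Reversal on Pairs of Density Matrices}

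We now show that a sufficient additive family has to detect time
reversal, and that a condition on the supports is needed. For a pair
with $\sigma$ invertible, let $L=L^*$ solve $\sigma L+L\sigma=2\rho$,
and put $\kappa(\rho,\sigma)=\tr\rho L^2=\tr\sigma L^3$.

{\bf Lemma 5.1.} If two such pairs are interconvertible by positive
trace-preserving maps, they have the same value of $\kappa$.

Proof. The matrix $L$ is the unique Hermitian maximizer of
$F(Y)=2\tr\rho Y-\tr\sigma Y^2$. Let $\Phi$ be the unital positive map
dual to the conversion of $(\rho,\sigma)$ into $(\rho',\sigma')$.
Kadison's inequality $\Phi(Y)^2\leq\Phi(Y^2)$ ([17]) gives
$F(\Phi(L'))\geq F'(L')$. By symmetry the two maxima are equal. Hence
$\Phi(L')=L$ and $\tr\sigma(\Phi(L'^2)-L^2)=0$. The matrix in brackets
is positive, so it is zero. Therefore
$\tr\rho'L'^2=\tr\rho\,\Phi(L'^2)=\tr\rho L^2$. \hfill$\Box$

For small $\epsilon>0$, define invertible density matrices by
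$$\sigma=\frac17\begin{pmatrix}1&0&0\\0&2&0\\0&0&4\end{pmatrix},\qquad
X=\begin{pmatrix}0&i&-i\\-i&0&i\\i&-i&0\end{pmatrix},\qquad
\rho_\pm=\sigma\pm\epsilon X.$$
Then $\E_-=(\rho_-,\sigma)$ is the transpose of $\E_+=(\rho_+,\sigma)$.

{\bf Theorem 5.2.} For all sufficiently small $\epsilon>0$, the pairs
$\E_+\ox\E_+$ and $\E_+\ox\E_-$ are not interconvertible by positive
trace-preserving maps. Yet every transposition-invariant function
satisfying (D2) has the same value on them. In particular, Conjecture
1.2 is false.

Proof. The second assertion is immediate, and it applies to the
sandwiched divergences of all orders. For the first, let $s_a$ be the
diagonal entries of $\sigma$. The matrix $L$ of $\E_+\ox\E_\pm$ is a
quadratic polynomial in $\epsilon$ with leading coefficient $\pm K$,
where
$$K_{aa',bb'}=\frac{2X_{ab}X_{a'b'}}{s_as_{a'}+s_bs_{b'}}.$$
So $\kappa(\E_+\ox\E_\pm)$ is a polynomial in $\epsilon$ whose
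coefficient of $\epsilon^6$ is $\pm\tr(\sigma\ox\sigma)K^3$. The product
$X_{ab}X_{bc}X_{ca}$ is $-i\,{\rm sgn}(abc)$ for distinct $a,b,c$, and
is zero otherwise. With $f(x,y,z)=\frac{x+y+z}{(x+y)(y+z)(z+x)}$ we get
$$\tr(\sigma\ox\sigma)K^3=-16\sum_{\pi\in S_3}{\rm sgn}(\pi)\,
f(s_1s_{\pi(1)},s_2s_{\pi(2)},s_3s_{\pi(3)})$$
$$=-16\cdot49^2\Big(\frac{21}{1700}+\frac{28}{720}-\frac{20}{1296}
-\frac{12}{512}-\frac{17}{1296}\Big).$$
This is not zero, because the prime $17$ divides only the first
denominator. So the two polynomials differ for all small $\epsilon>0$,
and Lemma 5.1 applies. \hfill$\Box$

From now on we fix such an $\epsilon$. Then $\E_+$ and $\E_-$ are not
equivalent, since otherwise the two products would be.

{\bf Corollary 5.3.} There is a pattern with
$D_\lambda(\rho_+\|\sigma)<D_\lambda(\rho_-\|\sigma)$. Consequently:

(i) This quantum R\'enyi divergence is not monotone under positive
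trace-preserving maps, and $r(\E_+\to\E_-)<1$.

(ii) For all $\rho'$ in a neighbourhood of $\rho_-$, there is no pair
$(\nu,\omega)$ with $\omega$ invertible such that
$(\rho_+\ox\nu,\sigma\ox\omega)\to(\rho'\ox\nu,\sigma\ox\omega)$.

Proof. By Theorem 4.2, some $D_\lambda$ separates $\E_+$ from $\E_-$.
The substitution $x\mapsto x^T$ in (1) shows that reversing all signs in
$\lambda$ exchanges the two values. This gives the strict inequality and
(i).

If $\rho'\leq(1+\eta)\rho_-$, then
$Q_\lambda(\rho',\sigma)\leq(1+\eta)Q_\lambda(\rho_-,\sigma)$. So
$D_\lambda(\rho'\|\sigma)>D_\lambda(\rho_+\|\sigma)$ for $\rho'$ near
$\rho_-$. By Lemma 2.1 (i), $D_\lambda(\nu\|\omega)$ is finite. Now (D1)
and (D2) give (ii). \hfill$\Box$

{\bf Theorem 5.4.} Let ${\cal U}$ be the pair of pure states given by
unit vectors $u_1,u_0\in\mathbb{C}^2$ with $0<\la u_1,u_0\ra<1$. Then
$\E_+\ox{\cal U}$ and $\E_-\ox{\cal U}$ are not equivalent, but every
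additive divergence has the same value on them. So no family of additive
divergences is sufficient for all pairs.

Proof. The algebra generated by the states of $\E_\pm\ox{\cal U}$
contains their support projections, hence $1\ox M_2$. It therefore
contains $\rho_\pm\ox1$ and $\sigma\ox1$, and so equals $M_6$.
Equivalent families have unitarily equivalent Koashi--Imoto minimal
forms ([3], Section 2), and an irreducible family is its own minimal
form. So an equivalence would be given by a unitary. This unitary would
commute with the two support projections, and hence have the form
$V\ox1$. Then $\E_+\leftrightarrow\E_-$, a contradiction.

Let $D$ be an additive divergence. If $D({\cal U})=\infty$, both values
are infinite. Suppose that $D({\cal U})<\infty$. We show that
$D(\E_+)=D(\E_-)$.

Put $N=(n+1)^3$. List the spectral projections of $\rho_+^{\ox n}$ and
$\sigma^{\ox n}$ as $P_1,\dots,P_N$ and $F_1,\dots,F_N$, padding with
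zeros. A bar denotes complex conjugation, so $\bar\rho_+=\rho_-$. The
operators $P_aF_b$ and $\bar P_a\bar F_b$ have the same singular values.
So there are unitaries $K_{ab}:\ran P_a\to\ran\bar P_a$ and
$L_{ab}:\ran F_b\to\ran\bar F_b$, extended by zero, with
$K_{ab}^*L_{ab}=P_aF_b$. With orthonormal vectors $e_{ab}$, define
$$V_1\xi=N^{-1/2}\sum_{a,b}K_{ab}\xi\ox e_{ab},\qquad
V_0\xi=N^{-1/2}\sum_{a,b}L_{ab}\xi\ox e_{ab}.$$
These are isometries, and $V_1^*V_0=N^{-1}\sum P_aF_b=N^{-1}1$.

Choose $j=O(\log n)$ with $N\la u_1,u_0\ra^j\leq1$, and unit vectors
$v_1,v_0$ with $\la v_1,v_0\ra=N\la u_1,u_0\ra^j$. The rule
$$\xi\ox u_k^{\ox j}\mapsto V_k\xi\ox v_k\qquad(k=0,1)$$
preserves inner products, so it extends to an isometry into a large
enough space. Tracing out the auxiliary factors, we get a channel that
sends the first state of $\E_+^{\ox n}\ox{\cal U}^{\ox j}$ to
$$N^{-1}\sum_{a,b}K_{ab}\rho_+^{\ox n}K_{ab}^*=\rho_-^{\ox n},$$
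and likewise the second state to $\sigma^{\ox n}$. Hence
$nD(\E_-)\leq nD(\E_+)+jD({\cal U})$. Divide by $n$ and let
$n\to\infty$. This gives $D(\E_-)\leq D(\E_+)$, and the reverse
inequality follows by symmetry. \hfill$\Box$

{\bf Remark 1.} The twist cannot be left out. For a pair of invertible
matrices and a simple pattern with $A=\emptyset$, Lemma 3.1 gives
$Q_\lambda=\tr\sigma\,d_1(0)^\alpha$. This yields the maximal R\'enyi
divergences, which involve only the untwisted product $\circ_0$ and are
not sufficient ([3]). The free parameter $t$, which also appears in [10], supplies the
missing information.

{\bf Remark 2.} Read $\sigma$ as a Gibbs state, and take
$\rho'=(1-s)\rho_-+s\sigma$ with $s>0$ small. Every
transposition-invariant function satisfying (D1) permits the transition
from $\rho_+$ to $\rho'$. By Corollary 5.3, no Gibbs-preserving channel
performs it, even with a finite-dimensional catalyst that is returned
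exactly and uncorrelated. So no list of second laws that is invariant
under time reversal describes these catalytic transitions.

{\bf Remark 3.} For any two normal states $\varphi_1,\varphi_0$, the
mixtures $\frac13(2\varphi_1+\varphi_0)$ and
$\frac13(\varphi_1+2\varphi_0)$ form a bounded experiment. A channel
converts two pairs exactly when it converts their mixtures. So the
numbers $Q_\lambda$ of the mixtures decide equivalence for all pairs, at
the price of additivity. We do not decide whether an additive family can
be sufficient for the pairs in which the support of $\rho$ is properly
contained in that of $\sigma$.

\head{References}

[1] Brand\~ao F, Horodecki M, Ng N, Oppenheim J, Wehner S 2015 Proc.
Natl. Acad. Sci. USA 112 3275

[2] Torgersen E 1991 {\it Comparison of Statistical Experiments}
(Cambridge University Press)

[3] Galke N, van Luijk L, Wilming H 2023 {\it Sufficiency of R\'enyi
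divergences}, arXiv:2304.12989

[4] van Luijk L, Wilming H 2026 {\it Sufficiency and Petz recovery for
positive maps}, arXiv:2604.08380

[5] Jen\v{c}ov\'a A, van Luijk L 2026 {\it Sufficient positive maps
between von Neumann algebras: R\'enyi divergences}, arXiv:2608.28510

[6] Haapasalo E 2025 {\it Barycentric decompositions for extensive
monotone divergences}, arXiv:2509.18725

[7] Verhagen F, Tomamichel M, Haapasalo E 2025 {\it Conditions for
large-sample majorization of pairs of flat states in terms of
$\alpha$-$z$ relative entropies}, arXiv:2507.07520

[8] Gour G, Jennings D, Buscemi F, Duan R, Marvian I 2018 Nat. Commun. 9
5352

[9] Gu\c{t}\u{a} M, Jen\v{c}ov\'a A 2007 Commun. Math. Phys. 276 341

[10] Liu W, Wu J 2009 J. Phys. A: Math. Theor. 42 185206

[11] Wiener N, Masani P 1957 Acta Math. 98 111; Helson H, Lowdenslager D
1958 Acta Math. 99 165

[12] Coifman R, Cwikel M, Rochberg R, Sagher Y, Weiss G 1982 Adv. Math.
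43 203

[13] Uhlmann A 1977 Commun. Math. Phys. 54 21

[14] Petz D 1986 Commun. Math. Phys. 105 123; Jen\v{c}ov\'a A, Petz D
2006 Commun. Math. Phys. 263 259

[15] Takesaki M 2003 {\it Theory of Operator Algebras II} (Springer,
Berlin)

[16] Parke S, Taylor T 1986 Phys. Rev. Lett. 56 2459; Kleiss R, Kuijf H
1989 Nucl. Phys. B 312 616

[17] Kadison R V 1952 Ann. Math. 56 494

\end{document}
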